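\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\DeclareMathOperator{\Ad}{Ad}
\newcommand*{\id}{\mathrm{id}}
\newcommand*{\rt}{\mathrm{rt}}
\newcommand*{\K}{\mathcal K}
\newcommand*{\M}{\mathcal M}
\newcommand*{\F}{\mathcal F}
\newcommand*{\Hi}{\mathcal H}
\newcommand*{\dualG}{\widehat G}
\newcommand*{\braket}[2]{\langle #1\mid #2\rangle}
\newcommand*{\bbraket}[2]{\langle\!\langle #1\mid #2\rangle\!\rangle}

\begin{document}
\title[Landstad duality for exotic coactions]{A short proof of Landstad duality\\ for universal and exotic fixed-point algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

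\begin{abstract}
Let $A$ be a weak $G\rtimes G$-algebra for a locally compact group $G$, and let $\mu$ be a crossed-product norm which admits a dual coaction. Buss and Echterhoff proved that $A$ is the crossed product of its $\mu$-fixed-point algebra by a coaction satisfying Katayama duality for $\mu$, and that every coaction arises in this way. We derive their theorem in full from the Stone--von Neumann theorem. One change of variables shows that, in a suitable representation, $A$ and the coaction crossed product are the same algebra of operators. No earlier duality theorem for actions or coactions is used.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a locally compact group. A \emph{weak $G\rtimes G$-algebra} is a $C^*$-algebra $A$ with an action $\alpha$ of $G$ and a nondegenerate homomorphism $\phi\colon C_0(G)\to\M(A)$ which intertwines right translation with $\alpha$. Crossed products by coactions have this structure, and Quigg \cite{Quigg} proved that there are no other examples. The coaction is not unique in general. The main theorem of Buss and Echterhoff in \cite[Theorem~4.6]{BE} finds all of them: they live on the generalized fixed-point algebras $A^{G,\alpha}_\mu$, where $\mu$ runs through the crossed-product norms which admit a dual coaction.

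The proof in \cite{BE} is built on the reduced theory. The fixed-point algebra is constructed with the averaging results of \cite{Rieffel, KQR}, and it is mapped into $\M(A)$ by inducing the regular representation. Its crossed product is identified with $A$ by means of \cite[Proposition~3.1 and Lemma~3.10]{Quigg}. Katayama duality is then deduced from the maximality of dual coactions, the Morita invariance of maximality and the Rieffel correspondence. The isomorphism $A\rtimes_{\alpha,\mu}G\cong\K(L^2G)\otimes A^{G,\alpha}_\mu$ comes last.

One can also obtain a coaction by first splitting off the compact operators from the crossed product and then perturbing the dual coaction. This idea is due to Echterhoff, Kaliszewski and Quigg \cite{EKQ} and to Fischer \cite{Fischer}; see \cite{KOQ} for a detailed account. Fischer's theorem computes the crossed product of this coaction when $A$ is already known to be a coaction crossed product, and the version for exotic norms in \cite[\S3]{BE-Fischer} is derived from the theorem of \cite{BE}.

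In this paper we show that the second construction needs no such input, and that it proves the whole theorem. There are three steps.
\begin{itemize}
\item[(L1)] By the Stone--von Neumann theorem, $A\rtimes_{\alpha,\mu}G$ acts faithfully on a space $L^2(G,\Hi)$ as $\K(L^2G)\otimes B$. The algebra $B$ is the closed span of the matrix coefficients $T_f^*aT_g$, where $a\in A$, $f,g\in C_c(G)$ and $T_fv=f\otimes v$.
\item[(L2)] The perturbed dual coaction has the form $\id\otimes\delta$ for a coaction $\delta$ on $B$.
\item[(L3)] The regular representation $k=(\id\otimes\lambda)\circ\delta$ of $B$ acts on the \emph{same} space $L^2(G,\Hi)$, and a change of variables gives
\[
k(T_f^*aT_g)=\int_G\alpha_t\big(\phi(\bar f)\,a\,\phi(g)\big)\,dt .
\]
\end{itemize}
It follows from (L3) that $B\rtimes_\delta\dualG$ is \emph{equal} to $A$. So there is no map whose injectivity has to be proved, and Katayama duality is just (L1) read again. The formula also provides the existence of the averages and their continuity for the exotic norm. We use neither Quigg's theorem nor the duality theorems of Imai--Takai and Katayama, nor any result on proper actions or maximal coactions.

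Steps (L1) and (L2) are the construction of \cite{EKQ, Fischer}, which we prove in full and match with the bimodule of \cite{BE}. Our contribution is the use of (L3) in place of the remaining theory. For algebras known to be coaction crossed products, averaging formulas of this kind go back to Mansfield \cite{Mansfield} and Quigg \cite{Quigg}. The idea of producing a Landstad algebra from slices rather than averages appears, for reduced crossed products, in the work of Vaes \cite[Theorem~6.7]{Vaes}; see also \cite{RW}.

\section{Some preliminaries on weak \texorpdfstring{$G\rtimes G$}{GxG}-algebras}

We fix a left Haar measure on $G$, with modular function $\Delta$, and make no countability assumptions. Square brackets denote closed linear spans, tensor products are minimal, representations are nondegenerate, and inner products are linear in the second variable.

For a Hilbert space $\Hi$ we identify both $L^2G\otimes\Hi$ and $\Hi\otimes L^2G$ with $L^2(G,\Hi)$. On this space $f\in C_0(G)$ and $t\in G$ act by
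\[
(fv)(s)=f(s)v(s),\qquad(\lambda_tv)(s)=v(t^{-1}s),\qquad(\rho_tv)(s)=\Delta(t)^{1/2}v(st).
\]
Thus $\rho_tf\rho_t^*=\rt_t(f)$, where $\rt_t(f)(s)=f(st)$. We write $\K$ both for $\K(L^2G)$ and for its copy $\K(L^2G)\otimes1$. We need the following classical result (see \cite{Rieffel-SvN} or \cite[Theorem~4.24]{Williams}).

\begin{theorem}[Stone--von Neumann--Mackey]\label{thm-SvN}
Every covariant representation of $(C_0(G),G,\rt)$ is unitarily equivalent to the one given by multiplication and $\rho$ on some $L^2(G,\Hi)$, and $[C_0(G)\rho(C^*(G))]=\K$.
\end{theorem}

Let $(A,\alpha,\phi)$ be a weak $G\rtimes G$-algebra. We suppress $\phi$ in products. A \emph{crossed-product norm} is a $C^*$-norm $\mu$ on $C_c(G,A)$ between the reduced norm $r$ and the universal norm $u$, and $A\rtimes_{\alpha,\mu}G$ is the corresponding completion.

\begin{definition}[\cite{BE}]\label{def-fix}
Put $\F_c(A)=C_c(G)A$, $A_c=C_c(G)AC_c(G)$ and
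\[
A^{G,\alpha}_c=\{m\in\M(A):\alpha_t(m)=m\text{ and }mf,fm\in A_c\text{ for all }t\in G,\ f\in C_c(G)\}.
\]
For $\xi,\eta\in\F_c(A)$ and $\varphi\in C_c(G,A)$ let
\[
\bbraket\xi\eta(t)=\Delta(t)^{-1/2}\xi^*\alpha_t(\eta),\qquad
\xi\cdot\varphi=\int_G\Delta(t)^{-1/2}\alpha_t\big(\xi\varphi(t^{-1})\big)\,dt .
\]
The completion of $\F_c(A)$ to a Hilbert $A\rtimes_{\alpha,\mu}G$-module is denoted by $\F_\mu(A)$, and $A^{G,\alpha}_\mu=\K(\F_\mu(A))$ is the \emph{$\mu$-fixed-point algebra}. It contains $A^{G,\alpha}_c$, acting by left multiplication, as a dense subalgebra.
\end{definition}

This definition contains two assertions, namely that the inner product is positive and that $A_c^{G,\alpha}$ embeds densely. They will be proved in Proposition~\ref{prop-model} and Lemma~\ref{lem-compact}. For now we only note that $A_c=\{\xi\eta^*:\xi,\eta\in\F_c(A)\}$ and that substitution into the definitions gives
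\begin{equation}\label{eq-algebraic}
\bbraket\xi{\eta\cdot\varphi}=\bbraket\xi\eta*\varphi,\qquad
\xi\cdot\bbraket\eta\zeta=\int_G\alpha_t(\xi\eta^*)\zeta\,dt .
\end{equation}

\section{A representation of the generalized fixed-point algebra}

Let $\mu$ be a crossed-product norm and represent $C=A\rtimes_{\alpha,\mu}G$ faithfully. By Theorem~\ref{thm-SvN} we may assume that the representation is \emph{standard}: its space is $L^2(G,\Hi)$, the algebra $C_0(G)$ acts by multiplication, and $G$ acts by $\rho$. We regard $C$ and $A\subseteq\M(C)$ as algebras of operators on this space. Then $\alpha_t=\Ad\rho_t$, and $\varphi\in C_c(G,A)$ is the operator $\int_G\varphi(t)\rho_t\,dt$.

Let $T$ be the set of operators $T_f\colon\Hi\to L^2(G,\Hi)$, $v\mapsto f\otimes v$, with $f\in C_c(G)$. For $\xi\in\F_c(A)$ define $I(\xi)\colon L^2(G,\Hi)\to\Hi$ by
\[
I(\xi)v=\int_G(\xi v)(s)\,ds,\qquad\text{so that}\qquad I(\bar fa)=T_f^*a .
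\]

\begin{proposition}\label{prop-model}
The space $B=[T^*AT]$ is a nondegenerate $C^*$-algebra on $\Hi$, and $C=\K\otimes B$. The space $F=[T^*A]$ equals $[BT^*]$ and is a $B$--$C$ imprimitivity bimodule under the operator products. The inner product on $\F_c(A)$ is positive in $C$, and $I$ extends to an isomorphism $\F_\mu(A)\cong F$. In particular, $A^{G,\alpha}_\mu\cong B$.
\end{proposition}

\begin{proof}
We have $C=[A\,C_0(G)\rho(C^*(G))]=[A\K]$, and hence also $C=[\K A]$. Since $[T^*\K]=[T^*]$ and $[TT^*]=\K$, it follows that
\[
F=[T^*C],\qquad[F^*F]=[A\K A]=C,\qquad[FF^*]=B .
\]
So $B$ is a $C^*$-algebra and $F$ is a $B$--$C$ imprimitivity bimodule. Moreover, $\K\otimes B=[TBT^*]=[\K A\K]=C$. Thus $B$ is nondegenerate and $F=[BT^*]$.

Integrating $\Delta(t)^{-1/2}(f\rho_t\bar gv)(s)=f(s)\overline{g(st)}v(st)$ over $t$ shows that $T_fT_g^*=\int_G\Delta(t)^{-1/2}f\rho_t\bar g\,dt$. Hence, for $\xi=\bar fa$ and $\eta=\bar ga'$,
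\[
I(\xi)^*I(\eta)=a^*T_fT_g^*a'=\int_G\Delta(t)^{-1/2}\xi^*\alpha_t(\eta)\rho_t\,dt=\bbraket\xi\eta .
\]
So the inner product is positive and $I$ preserves it. The range of $I$ is dense in $F$, and the first identity in \eqref{eq-algebraic} now implies $I(\eta\cdot\varphi)=I(\eta)\varphi$.
\end{proof}

\section{Landstad duality for exotic coactions}

We first fix the terminology; see \cite[Chapter~2 and Appendix~A]{EKQR}. Let $S=C^*(G)$, faithfully represented on a Hilbert space, with canonical unitaries $u_s$ and comultiplication $\delta_G(u_s)=u_s\otimes u_s$. Let $w_G\in\M(C_0(G)\otimes S)$ be the function $s\mapsto u_s$. A \emph{coaction} on a $C^*$-algebra $D$ is an injective homomorphism $\gamma\colon D\to\M(D\otimes S)$ with
\begin{equation}\label{eq-coaction}
[\gamma(D)(1\otimes S)]=[(1\otimes S)\gamma(D)]=D\otimes S,\qquad
(\gamma\otimes\id)\gamma=(\id\otimes\delta_G)\gamma .
\end{equation}
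Two coactions are \emph{Morita equivalent} if some imprimitivity bimodule $F$ between their algebras carries a \emph{compatible coaction}. This is a linear map $F\to\M(F\otimes S)$ which satisfies \eqref{eq-coaction} and, together with the two given coactions, preserves both module actions and both inner products. A crossed-product norm $\mu$ \emph{admits a dual coaction} if the dual coaction on $A\rtimes_{\alpha,u}G$ descends to a coaction $\widehat\alpha_\mu$ on $A\rtimes_{\alpha,\mu}G$, as it does for $\mu=r$. In a standard representation, $\widehat\alpha_\mu(a)=a\otimes1$ and $\widehat\alpha_\mu(\rho_t)=\rho_t\otimes u_t$.

If $D$ acts faithfully on $\Hi$ and $j_D=(\id\otimes\lambda)\gamma$, then the \emph{crossed product} and the \emph{dual action} are given on $L^2(G,\Hi)$ by
\[
D\rtimes_\gamma\dualG=[C_0(G)\,j_D(D)],\qquad\widehat\gamma_t=\Ad\rho_t .
\]
This is a weak $G\rtimes G$-algebra, and $j_D(D)$ consists of invariant multipliers. A pair $(\pi,\sigma)$ of representations of $D$ and $C_0(G)$ is \emph{covariant} if $(\pi\otimes\id)\gamma(d)=\Ad\big((\sigma\otimes\id)(w_G)\big)(\pi(d)\otimes1)$. The pair given by $j_D$ and multiplication is covariant, and we recall why it is universal. For any covariant pair, $\Ad\big((\sigma\otimes\lambda)(w_G)^*\big)\circ(\pi\otimes\id)$ sends $j_D(d)f$ to multiplication by the bounded continuous function $t\mapsto\pi(d)\sigma(\rt_t(f))$. Evaluation at the identity of $G$ gives $\pi\rtimes\sigma$.

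\begin{definition}
Let $\Phi_D$ be the representation of $D\rtimes_\gamma\dualG\rtimes_{\widehat\gamma,u}G$ on $L^2(G,\Hi)$ obtained by integrating the identity representation of $D\rtimes_\gamma\dualG$ and $\rho$. We call $\gamma$ a \emph{$\mu$-coaction} if $\Phi_D$ induces an isomorphism of $D\rtimes_\gamma\dualG\rtimes_{\widehat\gamma,\mu}G$ onto $\K\otimes D$. A \emph{maximalization} of $(D,\gamma)$ is a $u$-coaction together with an equivariant surjection onto $D$ which induces an isomorphism of crossed products. The \emph{normalization} of $(D,\gamma)$ is the coaction induced by $\gamma$ on $D/\ker j_D$.
\end{definition}

\begin{theorem}[{Buss--Echterhoff \cite[Theorem~4.6]{BE}}]\label{thm-main}
Let $(A,\alpha,\phi)$ be a weak $G\rtimes G$-algebra and let $\mu$ be a crossed-product norm on $C_c(G,A)$ which admits a dual coaction. Put $B_\mu=A^{G,\alpha}_\mu$ and $W=(\phi\otimes\id)(w_G)$. Then
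\begin{equation}\label{eq-deltaF}
\delta_\F(\xi)=W(\xi\otimes1),\qquad\xi\in\F_c(A),
\end{equation}
defines a coaction on $\F_\mu(A)$ which is compatible with $\widehat\alpha_\mu$ and with a coaction $\delta_\mu$ on $B_\mu$, and the following hold.
\begin{enumerate}
\item $(B_\mu,\delta_\mu)$ and $(A\rtimes_{\alpha,\mu}G,\widehat\alpha_\mu)$ are Morita equivalent.
\item $(B_\mu,\delta_\mu)$ has maximalization $(B_u,\delta_u)$ and normalization $(B_r,\delta_r)$.
\item The inclusion $A^{G,\alpha}_c\subseteq\M(A)$ extends to a homomorphism $k\colon B_\mu\to\M(A)$, the pair $(k,\phi)$ is covariant, and $k\rtimes\phi\colon B_\mu\rtimes_{\delta_\mu}\dualG\to A$ is an isomorphism of weak $G\rtimes G$-algebras.
\item $\delta_\mu$ is a $\mu$-coaction.
\end{enumerate}
Conversely, if $(D,\gamma)$ is a $\mu$-coaction for some crossed-product norm $\mu$ on $C_c(G,A)$, where $A=D\rtimes_\gamma\dualG$, then $\mu$ admits a dual coaction and $(B_\mu,\delta_\mu)\cong(D,\gamma)$.
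\end{theorem}

Fix $A$ and $\mu$ as in the first part of the theorem, choose a standard representation, and identify $B_\mu$ with $B$ and $\F_\mu(A)$ with $F$ by Proposition~\ref{prop-model}. As in \cite{BE}, formula \eqref{eq-deltaF} means $\delta_\F(\xi)(1\otimes z)=W(\xi\otimes z)$ for $z\in S$. Here $(\bar f\otimes1)y$, for $f\in C_c(G)$ and $y\in A\otimes S$, is viewed in $\F_\mu(A)\otimes S$ by continuous extension from elementary tensors $y$; in our picture it is $(T_f^*\otimes1)y$. Since $W$ commutes with $C_0(G)\otimes1$, formula \eqref{eq-deltaF} therefore reads
\begin{equation}\label{eq-deltaF2}
\delta_\F(T_f^*a)=(T_f^*\otimes1)W(a\otimes1).
\end{equation}
The coaction $\delta=\delta_\mu$ in the first lemma is that of \cite{EKQ, Fischer}; compare \cite[\S3]{KOQ}.

\begin{lemma}\label{lem-coaction}
There is a coaction $\delta$ on $B$ with $\id_\K\otimes\delta=\Ad W\circ\widehat\alpha_\mu$. It satisfies
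\begin{equation}\label{eq-delta}
\delta(T_f^*aT_g)=(T_f^*\otimes1)W(a\otimes1)W^*(T_g\otimes1),
\end{equation}
and \eqref{eq-deltaF2} defines a coaction on $F$ compatible with $\delta$ and $\widehat\alpha_\mu$.
\end{lemma}

\begin{proof}
The operator $W$ is multiplication by $s\mapsto u_s$. It is a unitary multiplier of $\K\otimes S$ and of $C\otimes S$, and
\begin{equation}\label{eq-W}
W(\rho_t\otimes u_t)W^*=\rho_t\otimes1,\qquad(\id\otimes\delta_G)(W)=W_{13}W_{12},
\end{equation}
where the legs refer to $C\otimes S\otimes S$. Put $\epsilon=\Ad W\circ\widehat\alpha_\mu$. Then $\epsilon(f)=f\otimes1$ and $\epsilon(\rho_t)=\rho_t\otimes1$, so
\[
\epsilon(x)=x\otimes1\quad(x\in\K),\qquad\epsilon(a)=W(a\otimes1)W^*\quad(a\in A),
\]
and $(\epsilon\otimes\id)(W)=W_{13}$. Hence $(\epsilon\otimes\id)\epsilon$ and $(\id\otimes\delta_G)\epsilon$ agree on $\K$ and on $A$, and so on $C=[A\K]$. Using $C=[C\K]$ and $W^*(\K\otimes S)=\K\otimes S$, we also get
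\[
[\epsilon(C)(1\otimes S)]=[\epsilon(C)(\K\otimes S)]=[W\widehat\alpha_\mu(C)(\K\otimes S)]=C\otimes S .
\]
So $\epsilon$ is a coaction on $C=\K\otimes B$. For $b\in B$ the operator $\epsilon(1\otimes b)$ commutes with $\epsilon(\K)=\K\otimes1$, and thus has the form $1\otimes\delta(b)$. This gives $\epsilon=\id_\K\otimes\delta$. Compressing the last display by $T_f\otimes1$, for a unit vector $f$, yields $[\delta(B)(1\otimes S)]=B\otimes S$. In particular, $\delta$ maps into $\M(B\otimes S)$. It inherits injectivity and the coaction identity from $\epsilon$, and \eqref{eq-delta} is the compression of the formula for $\epsilon(a)$.

On $F=[BT^*]$ we have the external tensor product of $\delta$ with the trivial coaction, $bT_f^*\mapsto\delta(b)(T_f^*\otimes1)$. It is compatible with $\delta$ and $\epsilon$, and we denote it by $\epsilon$ as well. Put $\delta_\F(x)=\epsilon(x)W$. This map satisfies \eqref{eq-deltaF2}, because $\epsilon(T_f^*a)=(T_f^*\otimes1)\epsilon(a)$, and it is compatible with $\delta$ and $\Ad W^*\circ\epsilon=\widehat\alpha_\mu$. Finally,
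\begin{gather*}
[(1\otimes S)\delta_\F(F)]=(F\otimes S)W=F\otimes S,\\
[\delta_\F(F)(1\otimes S)]=[\delta_\F(F)\widehat\alpha_\mu(C)(1\otimes S)]=[\epsilon(F)(C\otimes S)]=F\otimes S,\\
(\delta_\F\otimes\id)\delta_\F(x)=(\epsilon\otimes\id)(\epsilon(x))\,W_{13}W_{12}=(\id\otimes\delta_G)\delta_\F(x).\qedhere
\end{gather*}
\end{proof}

Both $A$ and $B\rtimes_\delta\dualG$ now act on $L^2(G,\Hi)$, and we can compare them directly. This is the main step.

\begin{lemma}\label{lem-key}
Let $k=j_B=(\id\otimes\lambda)\delta$. For $a\in A$ and $f,g,h\in C_c(G)$ we have
\begin{equation}\label{eq-key}
h\,k(T_f^*aT_g)=\int_Gh\,\alpha_t(\bar fag)\,dt,
\end{equation}
where the integrand lies in $C_c(G,A)$. Moreover, $B\rtimes_\delta\dualG=A$.
\end{lemma}

\begin{proof}
By \eqref{eq-delta}, $k(T_f^*aT_g)=V_f^*(a\otimes1)V_g$, where $V_g=(\id\otimes\lambda)(W)^*(T_g\otimes1)$ maps $L^2(G,\Hi)$ to $L^2(G\times G,\Hi)$ and $a\otimes1$ acts in the first variable. Explicitly,
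\[
(V_gv)(s,t)=g(s)v(st)=\Delta(t)^{-1/2}(g\rho_tv)(s).
\]
For $v,v'\in C_c(G,\Hi)$ the substitution $t\mapsto t^{-1}$ therefore gives
\[
\braket{v'}{k(T_f^*aT_g)v}=\int_G\braket{f\rho_tv'}{ag\rho_tv}\,\Delta(t)^{-1}\,dt
=\int_G\braket{v'}{\alpha_t(\bar fag)v}\,dt .
\]
Replace $v'$ by $\bar hv'$. Since $h\,\rt_t(\bar f)=0$ for $t$ outside a compact set, we obtain \eqref{eq-key}. In particular, $B\rtimes_\delta\dualG=[C_0(G)k(B)]\subseteq A$.

For the other inclusion, fix $a$ and $g$ and put $L(\psi)=\int_G\psi(\cdot,t)\,\alpha_t(ag)\,dt$ for $\psi\in C_c(G\times G)$. By \eqref{eq-key}, $L(\psi)\in B\rtimes_\delta\dualG$ if $\psi(s,t)=h(s)\overline{f(st)}$. As $(s,t)\mapsto(s,st)$ is a homeomorphism, every $\psi$ is a uniform limit of sums of such functions with supports in a fixed compact set. So $L(\psi)\in B\rtimes_\delta\dualG$ for all $\psi$. Take $\psi(s,t)=h(s)e(t)$, where $e\geq0$ has integral one and support shrinking to the identity. Then $L(\psi)\to hag$, and these elements are dense in $A$.
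\end{proof}

The same formula identifies the fixed-point algebra with compact supports.

\begin{lemma}\label{lem-compact}
Left multiplication on $\F_c(A)$ embeds $A^{G,\alpha}_c$ as a dense $*$-subalgebra of $B$, on which $k$ is the inclusion into $\M(A)$.
\end{lemma}

\begin{proof}
Let $B_c$ be the set of all $b=I(\xi)I(\eta)^*$ with $\xi,\eta\in\F_c(A)$; its span is dense in $B$. By Lemma~\ref{lem-key}, applied to $b$ and $b^*$, the operator $k(b)$ is an invariant multiplier of $A$ with
\[
h\,k(b)=\int_Gh\,\alpha_t(\xi\eta^*)\,dt,\qquad k(b)\,h=\int_G\alpha_t(\xi\eta^*)\,h\,dt\qquad(h\in C_c(G)).
\]
Only $t$ in a compact set contribute, so one function in $C_c(G)$ is a two-sided unit for all values of the integrands. Hence both integrals lie in $A_c$, and $k(b)\in A^{G,\alpha}_c$. By \eqref{eq-algebraic}, $k(b)\zeta=\xi\cdot\bbraket\eta\zeta$ for $\zeta\in\F_c(A)$, that is, $I(k(b)\zeta)=bI(\zeta)$. So left multiplication by $k(b)$ is the operator $b$.

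Conversely, let $m\in A^{G,\alpha}_c$. Choose $f\in C_c(G)$ of integral one and write $mf=\xi\eta^*$. The corresponding $b$ satisfies $k(b)h=m\int_G\rt_t(f)h\,dt=mh$ for all $h$, so $k(b)=m$. Thus the homomorphism $k$ maps $B_c$ bijectively onto the $*$-algebra $A^{G,\alpha}_c$, and its inverse is left multiplication.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Lemma~\ref{lem-coaction} gives $\delta_\F$ and $\delta_\mu=\delta$, and proves (1). By \eqref{eq-deltaF} these coactions do not depend on the chosen representation.

By Lemma~\ref{lem-key}, $B\rtimes_\delta\dualG=A$, with canonical covariant pair $(k,\phi)$ and dual action $\Ad\rho=\alpha$. So $k\rtimes\phi$ is the identity map, and with Lemma~\ref{lem-compact} we get (3). The representation $\Phi_B$ is then the quotient map $A\rtimes_{\alpha,u}G\to A\rtimes_{\alpha,\mu}G=\K\otimes B$. This is (4).

For (2), let $\mu\geq\nu$ be any two norms admitting dual coactions. The quotient map $\K\otimes B_\mu\to\K\otimes B_\nu$ between the crossed products is the identity on the multipliers in $A$ and in $\K$. So it has the form $\id_\K\otimes q$ for a surjection $q$ which sends the coefficient $T_f^*aT_g$ in $B_\mu$ to the same coefficient in $B_\nu$. It intertwines $\Ad W\circ\widehat\alpha_\mu$ and $\Ad W\circ\widehat\alpha_\nu$, so $q$ is equivariant. By \eqref{eq-key} we have $k_\nu\circ q=k_\mu$ as maps into $\M(A)$, so $q$ induces the identity map of the crossed product $A$. Applied to $u\geq\mu$, and combined with (4), this shows that $(B_u,\delta_u)$ is the maximalization.

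Applied to $\mu\geq r$, it shows that $(B_r,\delta_r)$ is the normalization, provided that $k_r$ is injective. By Lemma~\ref{lem-coaction}, $\id_\K\otimes k_r$ is unitarily equivalent to $(\id\otimes\lambda)\widehat\alpha_r$, the integrated form of $a\mapsto a\otimes1$ and $\rho\otimes\lambda$. Conjugation by the unitary-valued function $t\mapsto\rho_t^*$ of the last variable sends $a\otimes1$ to $t\mapsto\alpha_{t^{-1}}(a)$ and $\rho\otimes\lambda$ to $1\otimes\lambda$. This is the regular representation, which is faithful on $A\rtimes_{\alpha,r}G$. So (2) holds.

For the converse, let $(D,\gamma)$ be a $\mu$-coaction and $A=D\rtimes_\gamma\dualG$. Then $\Phi_D$ induces a faithful standard representation of $C=A\rtimes_{\alpha,\mu}G$ with image $\K\otimes D$. In this representation $B=D$. The element $(\gamma\otimes\id)\gamma(d)=(\id\otimes\delta_G)\gamma(d)$ is symmetric in its two $S$-legs. Applying $\lambda$ to either of them and moving that leg to the front, we find, as in \cite{EKQ}, that
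\[
(\id_\K\otimes\gamma)(j_D(d))=(j_D\otimes\id)\gamma(d)=W(j_D(d)\otimes1)W^*,
\]
where the second equality is covariance. So the injective homomorphism $\Ad W^*\circ(\id_\K\otimes\gamma)$ on $C$ sends every $a\in A$ to $a\otimes1$. By \eqref{eq-W} it sends $\rho_t$ to $\rho_t\otimes u_t$. Hence the dual coaction descends to $C$, and $\Ad W\circ\widehat\alpha_\mu=\id_\K\otimes\gamma$. Lemma~\ref{lem-coaction} now gives $\delta_\mu=\gamma$.
\end{proof}

\end{document}
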